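\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Global folds without a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the linear operators $T$ whose strictly convex Nemitskii perturbations $F=T-P$ are global folds. Here $T$ is any irreducible closed operator on $L^2$ whose interaction with the slopes of $P$ is finite dimensional. It need not be self-adjoint, obey a maximum principle or have a simple eigenvalue. The necessary and sufficient condition is that some adjoint linearized equation has a nonzero solution, and that no such solution changes sign. On nonatomic spaces, under local compactness, we also find all Lipschitz functions $f$ for which $Tu-f(u)$ is a fold. For $T=(-\Delta)^s$, $s>1$, we compute the optimal upper bound on the slopes of $f$. It is strictly smaller than the second eigenvalue.
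\end{abstract}

{\noindent\bf MSC-class:} 35J61, 47H30, 47J05, 58K05.

\section{Introduction}

Let $X$ and $Y$ be real Banach spaces. A continuous map $F:X\to Y$ is called a {\it fold} when homeomorphic changes of variables in $X$ and $Y$ turn it into $(w,t)\mapsto(w,-|t|)$, acting on $W\oplus\RR$ for some Banach space $W$. The prototype is the map $u\mapsto-\Delta u-f(u)$ of Ambrosetti and Prodi \cite{AP}, studied further by Manes and Micheletti \cite{MM}, Berger and Podolak \cite{BP} and Berger and Church \cite{BC}.

Calanchi, Tomei and Zaccur \cite{CTZ} gave an abstract version. Let $H=L^2(M,d\mu)$, real, with $\mu$ $\sigma$-finite. They call a self-adjoint $T:D\subset H\to H$ {\it $m$-amenable} if $\lambda_m=\min\sigma(T)$ is a simple isolated eigenvalue and $e^{-tT}$ is positivity improving for $t>0$. Let $\mu_m$ be the bottom of the remaining spectrum. Say that $f:\RR\to\RR$ has {\it slopes $a,b$} if $a$ and $b$ are the infimum and the supremum of its difference quotients. We always take $f(0)=0$, which is harmless if $\mu$ is finite and forced otherwise. By Theorem 1 of \cite{CTZ}, $Tu-f(u)$ is a fold if $T$ is $m$-amenable, $f$ is strictly convex and $-\infty<a<\lambda_m<b<\mu_m$. That theorem also covers some nonlocal perturbations.

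Without self-adjointness, folds or exact counts of solutions are known for positive operators on ordered spaces (\cite{CTZ}, \cite{CaT}), for second order operators in non-divergence form \cite{STZ} and for Bellman equations \cite{PS}. All these results rest on a maximum principle or a Krein-Rutman theorem: preimages of a point are shown to be ordered, and convexity then excludes a third one.

Here we drop this structure altogether and replace it by a condition which is necessary as well as sufficient.

\bigskip
Fix real numbers $a<b$ and set $\gamma=(a+b)/2$, $\rho=(b-a)/2$. Let $T:D\subset H\to H$ be closed and densely defined, and give $D$ the graph norm. We say that $T$ is {\it admissible} for $[a,b]$ if the following hold.

\smallskip
\noindent (Fin) For some bounded $R:H\to H$ of finite rank, $T-\gamma+R:D\to H$ is bijective and $\rho\,\|(T-\gamma+R)^{-1}\|_{H\to H}<1$.

\smallskip
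\noindent (Irr) For some $\lambda\in[a,b]\setminus\sigma(T)$, the operator $(T-\lambda)^{-1}$ leaves invariant no subspace $L^2(S)$ with $\mu(S)>0$ and $\mu(M\setminus S)>0$.

\smallskip
Hypothesis (Fin) holds for every operator with compact resolvent, and for every self-adjoint operator without essential spectrum in $[a,b]$. Hypothesis (Irr) excludes triangular systems.

A {\it potential} is a measurable $V:M\to[a,b]$. It is {\it inner} if $a<V<b$ a.e., and {\it singular} if $\ker(T-V)\ne0$. Our condition is the following.

\smallskip
\noindent (Sgn) Some inner potential is singular, and for inner $V$ no solution of $T^*\psi=V\psi$ changes sign.

\smallskip
A map $P(u)=f(x,u(x))$ is {\it compatible} with $[a,b]$ if $f$ is measurable in $x$ and every $f(x,\cdot)$ is strictly convex with slopes $a,b$.

\begin{theo}\label{th:1}
Let $T$ be admissible for $[a,b]$. Then $F=T-P:D\to H$ is a fold for every compatible map $P$ if and only if {\rm(Sgn)} holds. In this case $F(D)$ is convex.
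\end{theo}

An $m$-amenable operator is admissible and satisfies (Sgn) when $a<\lambda_m<b<\mu_m$. But (Sgn) restricts only the signs of {\it adjoint} solutions. In Section \ref{sec:ex} we obtain folds from a Jordan block, for which the two preimages of a point are never pointwise ordered.

\bigskip
For differential operators a single fold already forces (Sgn). Call $T$ {\it locally compact} if bounded sequences in $D$ have a.e.\ convergent subsequences. By Rellich's theorem this is so for the usual elliptic operators, on bounded or unbounded domains. A map is {\it light} if it is constant on no connected set with more than one point.

\begin{theo}\label{th:2}
Let $\mu$ be nonatomic, and let $T$ be locally compact and admissible for $[a,b]$. Let $f:\RR\to\RR$ be any function with slopes $a,b$. Then $F(u)=Tu-f(u)$ is a fold if and only if {\rm(Sgn)} holds, $f$ is convex or concave, and $F$ is light. Lightness may be omitted if $f$ is strictly convex or strictly concave.
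\end{theo}

The necessity of convexity was proved in \cite{CTZ2} for the Laplacian and smooth $f$ satisfying generic conditions. For other operators the question is raised, but not treated, in \cite{CTZ}.

\bigskip
We work out (Sgn) for powers of the Laplacian. Let $\Omega$ be a closed connected Riemannian manifold of dimension $n$, or a bounded smooth domain in $\RR^n$ with Dirichlet or Neumann conditions. Let $T=(-\Delta)^s$ be the spectral power, with eigenvalues $\lambda_1<\lambda_2\le\dots$ and orthonormal eigenfunctions $\phi_1>0,\phi_2,\dots$. For $0<s\le1$ the operator is $m$-amenable, and folds arise for all $a<\lambda_1<b<\lambda_2$. Let $\Lambda$ be the supremum of the numbers $\beta\in(\lambda_1,\lambda_2)$ for which
\begin{equation}\label{eq:Lambda}
\sum_{j\ge2}\frac{\phi_j(x)^2}{\lambda_j-\beta}\ \le\ \frac{\phi_1(x)^2}{\beta-\lambda_1}\qquad\hbox{for all }x\in\Omega ,
\end{equation}
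with $\Lambda=\lambda_1$ if there are none. The term $j=2$ shows that $\Lambda<\lambda_2$.

\begin{theo}\label{th:3}
Let $s>1$ and $F(u)=(-\Delta)^su-f(u)$, where $f$ has slopes $a,b$.
\begin{enumerate}
\item[(i)] If $a<\lambda_1<b\le\Lambda$ and $f$ is strictly convex, then $F$ is a fold.
\item[(ii)] If $b>\Lambda$, there is $a_0$ such that, for all $a<a_0$ and all $f$, some point has at least three preimages.
\item[(iii)] On a closed manifold, $\Lambda>\lambda_1$ if and only if $s>n/2$.
\end{enumerate}
\end{theo}

For $2\pi$-periodic solutions of $u''''-f(u)=g$, for instance, $\lambda_1=0$, $\lambda_2=1$ and $\Lambda\approx0.321$ is the root in $(0,1)$ of $\sum_{j\in\mathbb Z}(j^4-\beta)^{-1}=0$. Related constants and restrictions on the dimension occur in the uniform anti-maximum principle (\cite{GGP}, \cite{GS}, \cite{Ma}).

\bigskip
Theorem \ref{th:2} fails if $M$ is a point, since unimodal functions need not be convex or concave. We do not know if local compactness can be removed from it. The perturbative theorem of \cite{CTZ} on ordered Banach spaces is not considered here.

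Section \ref{sec:strategy} contains a criterion for folds, whose first two hypotheses are checked in Section \ref{sec:ACPR}. Section \ref{sec:sing} draws the consequences of irreducibility. Theorems \ref{th:1}, \ref{th:2} and \ref{th:3} are proved in Sections \ref{sec:comp}, \ref{sec:lip} and \ref{sec:pow}. Examples and nonlocal maps are in Section \ref{sec:ex}.

Several tools are borrowed. Secant potentials come from \cite{AP}, and the reduction to finite dimensions from \cite{BP} (see also \cite{CNT}). Supporting hyperplanes at critical values are used to prove the convexity of images of quadratic maps in \cite{Dy} and \cite{DT}. The oscillating functions of Section \ref{sec:lip} are the classical relaxation device of control theory; their role resembles that of the two-valued functions in \cite{CTZ2}. For degree theory and the theorems of Schauder we refer to \cite{De}.

\section{The overall strategy}\label{sec:strategy}

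In \cite{CTZ} and \cite{STZ} a fold is recognized by adapted coordinates, properness and the absence of three preimages. We weaken the first condition and replace the third by one about supporting hyperplanes.

Let $K\subset Y$ be a closed convex cone with dual cone $K^*$, and let $e\in Y$ satisfy $\la\psi,e\ra>0$ for all $\psi\in K^*\setminus\{0\}$. In the applications $K=K^*$ consists of the nonnegative functions in $H$, and $e>0$ a.e. A point is {\it critical} for $F$ if $F$ is injective in none of its neighborhoods.

\begin{theo}\label{th:fold}
A continuous map $F:X\to Y$ with the following properties is a homeomorphism or a fold with convex image.
\begin{enumerate}
\item[\rm(AC)] For some homeomorphism $G:X\to Y$, the map $F-G$ takes values in a finite dimensional subspace $Z$.
\item[\rm(PR)] $F$ is proper.
\item[\rm(SP)] Every critical point is the only preimage of its image, and is a global maximum point of $\la\psi,F(\cdot)\ra$ for some $\psi\in K^*\setminus\{0\}$.
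\end{enumerate}
\end{theo}

\begin{proof}
We may assume $e\in Z$ and, composing with $G^{-1}$, that $X=Y$ and $G=I$. By Schauder's invariance of domain, an injective continuous map on an open set which differs from $I$ by a $Z$-valued map is open. So $F$ is a local homeomorphism off the closed set $\Sigma$ of critical points. A proper local homeomorphism into a convex open set is a trivial covering with finitely many sheets. In particular $F$ is a homeomorphism if $\Sigma=\emptyset$.

Suppose $\Sigma\ne\emptyset$, and let $C$ be the closed convex hull of $F(X)$. Then $F(\Sigma)\subset\partial C$ and $F(X\setminus\Sigma)\subset\mathring C$. Some two points have the same image, and by (SP) they are not critical. Hence $\mathring C\neq\emptyset$, and $F:X\setminus\Sigma\to\mathring C$ is a trivial covering with open sheets $X_1,\dots,X_k$, $k\ge2$. Proper maps are closed, so $F(X)=C$, and $F:\Sigma\to\partial C$ is bijective by (SP). Thus $F$ takes each closed set $X_i\cup\Sigma$ homeomorphically to $C$. Call the inverse $\sigma_i$.

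Every point of $\partial C$ has a supporting functional in $K^*\setminus\{0\}$. The set $C$ is the intersection of the corresponding half-spaces, because a segment from $\mathring C$ to a point outside $C$ crosses $\partial C$. Therefore $C-K\subset C$, and a line parallel to $e$ which meets $C$ does so in a lower half-line. Every such line meets $\mathring C$. Otherwise some $\psi\ne0$ would be bounded above on the open convex set $\mathring C+\RR e$, giving $\psi\in K^*$ and $\la\psi,e\ra=0$. Writing $Y=W\oplus\RR e$, we get
\[ C=\{w+te:\ t\le m(w)\},\qquad \mathring C=\{w+te:\ t<m(w)\}, \]
for a function $m:W\to\RR$, which is then continuous.

Define $\zeta(w+te)=\sigma_i\big(w+(m(w)-|t|)e\big)$, with $i=1$ for $t\ge0$ and $i=2$ for $t\le0$. This map is continuous and injective, and $\zeta-I$ takes values in $Z$, so it is open. Its image $X_1\cup X_2\cup\Sigma$ is closed, so $\zeta$ is a homeomorphism onto $X$. For $\xi(w+te)=(w,t-m(w))$ we have $\xi\circ F\circ\zeta\,(w+te)=(w,-|t|)$.
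\end{proof}

\section{Hypotheses (AC) and (PR)}\label{sec:ACPR}

From now on $T$ is admissible for $[a,b]$. A {\it nonlinearity} is a function $g(x,r)$, measurable in $x$, with $g(x,0)=0$ and all difference quotients in $r$ lying in $[a,b]$. We write $g$ also for its Nemitskii map. For $u,v\in H$ we have $g(u)-g(v)=V\,(u-v)$ for a {\it secant potential} $V$, which may be chosen freely where $u=v$.

\begin{prop}\label{pr:AC}
Let $P:H\to H$ be such that $P-\gamma I$ is $\rho$-Lipschitz, for instance a nonlinearity. Then $T+R-P$ has an inverse $\Phi_P:H\to D$, which is Lipschitz with a constant independent of $P$. In particular $T-P$ satisfies {\rm(AC)}.
\end{prop}

\begin{proof}
For $A=T-\gamma+R$ we have $(T+R-P)\circ A^{-1}=I-(P-\gamma I)\circ A^{-1}$. The last term is a contraction by (Fin).
\end{proof}

Taking $P=V$, we see that $T-V$ is Fredholm of index zero and that, uniformly over potentials,
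\begin{equation}\label{eq:est}
\|u\|_D\le C\big(\|(T-V)u\|+\|Ru\|\big).
\end{equation}
The adjoint $T^*$ is also admissible, with $R^*$ in place of $R$. Set
\[ N(V)=\ker(T-V),\qquad N^*(V)=\ker(T^*-V), \]
and let $k(V)$ be their common dimension.

\begin{prop}\label{pr:PR}
Let $f$ be a nonlinearity such that every $f(x,\cdot)$ is convex with slopes $a,b$. Suppose that $N^*(V)$ contains a function $\psi>0$ a.e., for some inner $V$. Then $F=T-f$ is proper and not surjective.
\end{prop}

\begin{proof}
Suppose $F(u_n)=y_n+t_n\psi$, with $y_n$ bounded and $t_n\ge0$. We claim that $\ell_n=\|u_n\|_D$ is bounded. If not, we may assume $\ell_n\to\infty$, $v_n=u_n/\ell_n\rightharpoonup v$ in $D$ and, since $F$ is Lipschitz, $t_n/\ell_n\to c\ge0$. The functional
\[ j(u)=\int\psi\,(f(u)-Vu)\,d\mu \]
is convex and continuous on $H$, vanishes at $0$ and equals $-\la\psi,F(u)\ra$ on $D$. So for fixed $\ell>0$,
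\[ j(\ell v)/\ell\le\liminf j(\ell v_n)/\ell\le\liminf j(u_n)/\ell_n=-c\|\psi\|^2 . \]
Letting $\ell\to\infty$ gives $\int\psi\,\big((b-V)v^++(V-a)v^-\big)\,d\mu\le-c\|\psi\|^2$, whence $v=0$ and $c=0$. Then $Rv_n\to0$ and $(T-V_n)v_n=F(u_n)/\ell_n\to0$ for secant potentials $V_n$. This contradicts \eqref{eq:est}.

The claim shows that $n\psi\notin F(D)$ for large $n$. If $F(u_n)$ converges, the claim shows that $Ru_n$ has a convergent subsequence, and so does $u_n=\Phi_f(F(u_n)+Ru_n)$.
\end{proof}

\section{Singular potentials}\label{sec:sing}

This section provides substitutes for the strong maximum principle and for unique continuation. Sets are taken modulo null sets, and $\supp u=\{u\ne0\}$. The support of a finite dimensional space of functions is the union of the supports of a basis. It is the support of some element of the space.

\begin{lemma}\label{le:band}
Let $V$ be a potential, $\mu(S)>0$ and $D_S=\{u\in D:\ u,Tu\in L^2(S)\}$. If the closure of $(T-V)D_S$ has codimension at most $\dim(N(V)\cap L^2(S))$ in $L^2(S)$, then $S=M$. The same holds for $T^*$.
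\end{lemma}

\begin{proof}
By \eqref{eq:est}, for every potential $V'$ the operator $T-V':D_S\to L^2(S)$ has closed range and finite dimensional kernel. The index of such operators is constant along continuous paths (\cite{K}, IV.5). It is nonnegative at $V$, hence also at the constant $\lambda$ of (Irr). There the kernel is trivial, so $(T-\lambda)D_S=L^2(S)$, and (Irr) applies.
\end{proof}

Let $V$ be inner, and set $d=\min(V-a,b-V)$, $N=N(V)$, $N^*=N^*(V)$. Let $\WW$ be the Banach space of functions $W$ with finite norm $\|W/d\|_\infty$, and $\WW_S$ the subspace of those vanishing off $S$. Then $V+W$ is inner when $W$ has norm less than $1$.

Recall that $\Ran(T^*-V)=N^\perp$. For small $W\in\WW$ and $\psi\in N^*$ there is thus a unique $\psi[W]$ in the domain of $T^*$ with
\[ \psi[W]-\psi\perp N^*,\qquad (T^*-V-W)\psi[W]\in N . \]
It is smooth in $W$ and linear in $\psi$, and it lies in $N^*(V+W)$ exactly when $W\psi[W]\perp N$. Every element of $N^*(V+W)$ has this form. Hence $k(V+W)\le k(V)$, and in case of equality $N^*(V+W)=\{\psi[W]:\psi\in N^*\}$. We define $\phi[W]$ for $\phi\in N$ in the same way. Dots denote derivatives at $t=0$.

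\begin{lemma}\label{le:curve}
Let $V$ be inner, $0\ne\psi\in N^*$ and $S=\supp\psi$. Consider the smooth curves $(W_t,\psi_t)$ through $(0,\psi)$ with $\psi_t\in N^*(V+W_t)$.
\begin{enumerate}
\item[(i)] If $W\in\WW_S$ and $W\psi\perp N$, some curve has $\dot W=W$ and $(T^*-V)\dot\psi=W\psi$.
\item[(ii)] If $\dot\psi$ vanishes off $S$ for all curves, then $S=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Send a small $W'\in\WW_S$ to the orthogonal projection of $W'\psi[W']$ on $\chi_SN$. The derivative of this map at $0$ is onto, since $\WW_S\psi$ is dense in $L^2(S)$. The implicit function theorem gives (i).

In (ii), the curves $(0,\psi+t\psi')$ with $\psi'\in N^*$ show that $N^*\subset L^2(S)$. By (i), each element of $\WW_S\psi\cap N^\perp$ is the image under $T^*-V$ of a function in $L^2(S)$. The closure of this space has codimension at most $k(V)$ in $L^2(S)$, so Lemma \ref{le:band} applies.
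\end{proof}

\begin{prop}\label{pr:pos}
If {\rm(Sgn)} holds, $V$ is inner and $0\ne\psi\in N^*(V)$, then $\psi>0$ a.e.\ or $\psi<0$ a.e.
\end{prop}

\begin{proof}
Say $\psi\ge0$. Along any curve, $\psi_t\ge0$ for small $t$ of both signs. So $\dot\psi=0$ where $\psi=0$, and Lemma \ref{le:curve}(ii) applies.
\end{proof}

The converse statements need a result which does not assume (Sgn). An inner potential is {\it simple} if $N(V)=\RR\phi$ and $N^*(V)=\RR\psi$ with $\phi\psi\ne0$ a.e.

\begin{prop}\label{pr:gen}
Let $V$ be inner and $0\ne\psi_0\in N^*(V)$. Then $\psi_0$ is a limit in $H$ of functions in $N^*(V')$ for simple potentials $V'$.
\end{prop}

\begin{proof}
Here and later, $\nu$ is a fixed probability measure equivalent to $\mu$. The function $\nu(\supp\,\cdot\,)$ is lower semicontinuous on $H$. For a smooth curve $y_t\in H$ we have $y_t\to y_0$, and $y_t/t\to\dot y$ off $\supp y_0$, so that
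\begin{equation}\label{eq:supp}
\nu\big((\supp y_0\cup\supp\dot y)\setminus\supp y_t\big)\to0\qquad(t\to0).
\end{equation}

The set
\[ \PP=\{(W,\psi)\in\WW\times H:\ \|W/d\|_\infty<1/2,\ \ 0\ne\psi\in N^*(V+W)\} \]
is an open subset of a complete metric space. The upper semicontinuous function $k(V+W)$ is locally constant on a dense open subset of $\PP$. On that subset the kernels vary continuously, so $\nu(\supp\psi)$ and $\nu(\supp N(V+W))$ are lower semicontinuous. By Baire's theorem both are continuous at a dense set of its points, which we call {\it good}. It suffices to show that good points give simple potentials. Fix one, and rename it $(0,\psi)$. This only changes the norm of $\WW$ to an equivalent one.

By goodness, \eqref{eq:supp} and Lemma \ref{le:curve}(ii), $\psi\ne0$ a.e. So every $W\in\WW$ with $W\psi\perp N$ gives a curve $(W_t,\psi_t)$, along which $k$ is constant. For $\phi\in N$ and $\psi'\in N^*$ we then have $\phi_t=\phi[W_t]\in N(V+W_t)$ and $\psi'_t=\psi'[W_t]\in N^*(V+W_t)$. Differentiating, and using goodness and \eqref{eq:supp} again,
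\begin{equation}\label{eq:dot}
(T-V)\dot\phi=W\phi,\qquad \dot\phi=0\ \hbox{ off }\supp N .
\end{equation}
In particular $\int W\phi\psi'\,d\mu=0$. Thus every $W\in\WW$ annihilating the finite dimensional space $\psi N\subset L^1$ annihilates $\psi'N$, that is,
\begin{equation}\label{eq:mult}
\psi'N\subset\psi N\qquad\hbox{for all }\psi'\in N^* .
\end{equation}
This holds at every good point. Near our point the spaces $\psi N$ have dimension $k$ and vary continuously. By density, \eqref{eq:mult} holds at all nearby points of $\PP$.

Fix $\psi'\in N^*$. Multiplication by $m=\psi'/\psi$ is a symmetric operator on $N$. After subtracting a multiple of $\psi$ from $\psi'$, its kernel $N_0$ is nontrivial. Write $N=N_0\oplus N_1$, where $N_1=mN=mN_1$. Elements of $N_0$ vanish on $\{m\ne0\}$, and those of $N_1$ on $\{m=0\}$.

Let $S=\supp N_0$ and choose $\phi\in N_0$ with support $S$. Take $W\in\WW_S$ with $W\psi\perp N_0$, so that $W\psi\perp N$, and consider the curves above. Since $\psi'\phi=0$,
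\[ t^{-1}\psi'_t\phi_t\to\dot\psi'\phi+\psi'\dot\phi\quad\hbox{in }L^1 . \]
By \eqref{eq:mult} along the curve, the limit lies in $\psi N$. Restrict to $\{m\ne0\}$, where $\phi=0$. There $m\dot\phi$ agrees with an element of $N_1=mN_1$, so $\dot\phi$ agrees with some $y\in N_1$. On $\{m=0\}\setminus S$ both $\dot\phi$ and $y$ vanish, by \eqref{eq:dot}. Hence $\dot\phi-y\in D_S$ and $(T-V)(\dot\phi-y)=W\phi$.

These functions $W\phi$ form a subspace of codimension at most $\dim N_0$ in $\WW_S\phi$, which is dense in $L^2(S)$. By Lemma \ref{le:band}, $S=M$. So $\phi\ne0$ a.e.\ and $m=0$, which means that the original $\psi'$ was a multiple of $\psi$.
\end{proof}

\section{Compatible maps}\label{sec:comp}

We first describe the mechanism which produces three preimages. Let $V$ be simple, with unit vectors $\phi\in N(V)$ and $\psi\in N^*(V)$. For potentials set $\dist(V',V'')=\int|V'-V''|\,d\nu$. Convergence in this distance implies strong convergence of the multiplication operators.

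\begin{lemma}\label{le:border}
For potentials $V'$ near $V$, the operators
\[ D\times\RR\to H\times\RR,\qquad(v,h)\mapsto\big((T-V')v-h\psi,\ \la\phi,v\ra\big) \]
have uniformly bounded inverses.
\end{lemma}

\begin{proof}
They have index zero, so a uniform lower bound suffices. Suppose that $V_n\to V$ and that the images of unit vectors $(v_n,h_n)$ tend to $0$. Any weak limit lies in the kernel of the operator for $V$, which is trivial. So $h_n\to0$ and $Rv_n\to0$, contradicting \eqref{eq:est}.
\end{proof}

Fix $e_\pm\in H$ with $\la\psi,e_\pm\ra=\pm1$. Set $e(t)=te_+$ for $t\ge0$ and $e(t)=|t|e_-$ for $t\le0$, so that $\la\psi,e(t)\ra=t$.

\begin{lemma}\label{le:three}
There is $\eta>0$, depending only on $T$, $V$ and $e_\pm$, with the following property. Let $v\in D$ with $\la\phi,v\ra\ne0$, and let $g_\theta$ and $g_{m,\theta}$ be nonlinearities, for $m\in\mathbb N$ and $\theta$ in a neighborhood of $0\in\RR^2$, such that:
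\begin{enumerate}
\item[(a)] $g_\theta(\pm v)=\pm Tv\pm\theta_1e_++e(\theta_2)$.
\item[(b)] The difference quotients of $g_\theta-g_{\theta'}$ are uniformly $O(|\theta-\theta'|)$.
\item[(c)] For $u,u'$ both near $v$ or both near $-v$ in $H$, $g_0$ has a secant potential $V'$ with $\dist(V',V)<\eta$.
\item[(d)] Each $\Phi_{g_{m,\theta}}(y)$ is continuous in $(y,\theta)$, and $\Phi_{g_{m,\theta_m}}(y_m)\rightharpoonup\Phi_{g_\theta}(y)$ whenever $(y_m,\theta_m)\to(y,\theta)$.
\end{enumerate}
Then $Tu=g_{m,\theta}(u)$ has three distinct solutions for some $m$ and $\theta$.
\end{lemma}

\begin{proof}
Let $Z=\Ran R$ and $\delta=\la\phi,v\ra$. For $y_\pm\in Z$ put $v_\pm=\Phi_{g_\theta}(y_\pm)$, so that $y_\pm-Rv_\pm=Tv_\pm-g_\theta(v_\pm)$. Define
\[ \Psi(y_+,y_-,\theta)=\big(y_+-Rv_+,\ y_--Rv_-,\ \la\phi,v_+\ra-\delta,\ \la\phi,v_-\ra+\delta\big)\in Z^2\times\RR^2 . \]
This map is continuous, and vanishes at $(Rv,-Rv,0)$ by (a). We show that it is injective nearby.

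Take two nearby points with the same image, and mark the second with primes. Then $w_\pm=v_\pm-v'_\pm$ is orthogonal to $\phi$ and
\[ (T-V_\pm)w_\pm=g_\theta(v'_\pm)-g_{\theta'}(v'_\pm), \]
for secant potentials $V_\pm$ of $g_\theta$. In a small enough neighborhood, $\dist(V_\pm,V)<2\eta$ by (b) and (c). By (a) and (b), the right side is within $\eta|\theta-\theta'|$ of $\pm(\theta_1-\theta'_1)e_++e(\theta_2)-e(\theta'_2)$. Lemma \ref{le:border} gives $\|w_\pm\|\le C|\theta-\theta'|$, with $C$ depending only on $T$, $V$ and $e_\pm$. Pairing the equation with $\psi$,
\[ |\pm(\theta_1-\theta'_1)+(\theta_2-\theta'_2)|\le\big(\eta+C\|(V_\pm-V)\psi\|\big)\,|\theta-\theta'| . \]
For small $\eta$ the factor in parentheses is less than $1$. Using both signs we get $\theta=\theta'$, and then $w_\pm=0$ and $y_\pm=y'_\pm$.

Thus $\Psi$ has degree $\pm1$ at $0$ on a small ball. By (d), the maps $\Psi_m$ built from $g_{m,\theta}$ converge uniformly to $\Psi$ on this ball, so one of them has a zero. The corresponding functions $v_+$, $v_-$ and $0$ are distinct solutions.
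\end{proof}

\subsection{Proof of Theorem \ref{th:1}}\label{sec:pf1}

Assume (Sgn) and let $P=f$ be compatible. By Propositions \ref{pr:AC}, \ref{pr:PR} and \ref{pr:pos}, $F$ satisfies (AC) and (PR) and is not a homeomorphism. By Theorem \ref{th:fold} it remains to check (SP).

Let $u_0$ be critical. There are $u_n\ne v_n$, tending to $u_0$ in $D$ and a.e., with $F(u_n)=F(v_n)$. Denote by $f'_\pm$ the one-sided derivatives in the second variable. By strict convexity they lie in $(a,b)$. Let $V_n$ be the secant potential of $u_n,v_n$, with the value $f'_+(u_n)$ where $u_n=v_n$. It is inner and singular, so there is a unit vector $\psi_n\ge0$ in $N^*(V_n)$. By \eqref{eq:est} for $T^*$, $\|R^*\psi_n\|\ge1/C$. Hence a subsequence converges weakly in the domain of $T^*$ to some $\psi\ge0$, $\psi\ne0$.

Set $V_\pm=f'_\pm(u_0)$. Convexity gives $(V_n-V_+)^+\to0$ a.e. For $0\le y\in H$, then,
\[ \la(T^*-V_+)\psi_n,y\ra=\int(V_n-V_+)\psi_ny\,d\mu\le\|(V_n-V_+)^+y\|\to0 . \]
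Thus $T^*\psi\le V_+\psi$, and similarly $T^*\psi\ge V_-\psi$. So $T^*\psi=V\psi$ for some $V$ with $V_-\le V\le V_+$. This potential is inner, and $\psi>0$ a.e.\ by Proposition \ref{pr:pos}. For every $u\ne u_0$ in $D$, strict convexity now gives
\[ \la\psi,F(u_0)-F(u)\ra=\int\psi\,\big(f(u)-f(u_0)-V\,(u-u_0)\big)\,d\mu>0 , \]
which proves (SP).

\smallskip
Conversely, suppose that all compatible maps give folds. Fix a strictly convex $f_*:\RR\to\RR$ with slopes $a,b$. Since $T-f_*$ is not injective, some inner secant potential is singular. If (Sgn) fails, Proposition \ref{pr:gen} gives a simple $V$ whose $\psi$ changes sign. We can then choose $e_\pm\ge0$, bounded, and supported in a set where $d$ and $|\phi|$ are bounded away from zero. For small $\theta$,
\[ g_\theta(x,r)=\Big(V+\frac{\theta_1e_+}{\phi}\Big)r+\frac{e(\theta_2)}{|\phi|}\,|r| \]
is a convex nonlinearity satisfying (a), (b) and (c) with $v=\phi$.

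Let $\tilde g_{m,\theta}$ agree with $g_\theta$ for $|r|\le m$ and continue with slope $a$ to the left and $b$ to the right. The maps $g_{m,\theta}=(1-1/m)\tilde g_{m,\theta}+f_*/m$ are compatible. For each $u\in H$ we have $g_{m,\theta}(u)\to g_\theta(u)$ uniformly in $\theta$, so (d) follows from Proposition \ref{pr:AC}. By Lemma \ref{le:three}, some $T-g_{m,\theta}$ is not a fold, a contradiction. \qed

\subsection{Some admissible operators and a variation}\label{sec:ex}

Suppose that $T$ has compact resolvent. Since $T-\gamma$ has index zero, $T-\gamma=U|T-\gamma|$ with $U$ orthogonal, and (Fin) holds with $R=U\,(2\rho-|T-\gamma|)^+$. If $T$ is self-adjoint without essential spectrum in $[a,b]$, take $R=(\gamma+2\rho-T)\chi_{[a,b]}(T)$.

Let $T$ be $m$-amenable and $a<\lambda_m<b<\mu_m$. Then (Irr) holds because $(T-a)^{-1}$ is positivity improving, and the constant $\lambda_m$ is singular. For any singular potential $V$, the min-max principle gives $0=\min\sigma(T-V)$. The semigroup of $T-V$ is positivity improving, so its ground state is simple and positive (\cite{RS}, XIII.12; \cite{CTZ}, Lemmas A and B). Thus (Sgn) holds, and the Nemitskii case of Theorem 1 of \cite{CTZ} is contained in Theorem \ref{th:1}.

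\medskip
Here is an example of a different nature. On the circle let $c_0$ and $c_1$ be the normalizations of $1$ and $\cos x$, and set
\[ Tu=-u''+\la u,c_0-c_1\ra\,c_1 . \]
Then $Tc_0=c_1$ and $Tc_1=0$, so the eigenvalue $0$ carries a Jordan block, with $\ker T=\RR c_1$ and $\ker T^*=\RR c_0$. Take $[a,b]=[-\rho,\rho]$. If $S$ does not have full measure and $u\in D_S$, then $u''=0$ a.e.\ off $S$, which forces $Tu=-u''$. So $T$ inherits (Irr) from $-u''$, with $\lambda=-\rho$.

For small $\rho$, unit vectors in $N^*(V)$ are uniformly close to $\pm c_0$, and those in $N(V)$ to $\pm c_1$. Hence (Sgn) holds and all compatible maps give folds. The difference of two preimages of a point lies in some $N(V)$, so it always changes sign.

\medskip
Theorem \ref{th:fold} also applies to nonlocal maps. Call $P:H\to H$ {\it convex} if $\la y,P(\cdot)\ra$ is convex for every $y\ge0$.

\begin{prop}\label{pr:nonlocal}
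Let $T$ satisfy {\rm(Fin)}, and let $P$ be a convex $C^1$ map with $\|DP(u)-\gamma\|\le\rho$ for all $u$. Suppose that $F=T-P$ is proper and constant on no segment, and that $\ker DF(u)^*$ contains an a.e.\ positive function whenever it is nontrivial. Then $F$ is a homeomorphism or a fold with convex image.
\end{prop}

\begin{proof}
We check (SP). At a critical point $u_0$ the index zero operator $DF(u_0)$ is not invertible, so $DF(u_0)^*\psi=0$ for some $\psi>0$. The concave function $\la\psi,F(\cdot)\ra$ is then maximal at $u_0$. If $F(u_1)=F(u_0)$, then $F\ge F(u_0)$ a.e.\ along the segment $[u_0,u_1]$. Since $\psi>0$, $F$ is constant there, so $u_1=u_0$.
\end{proof}

No symmetry or positivity of $DP$ is required. The proposition includes the standard $m$-compatible maps of \cite{CTZ}. Their Jacobians are symmetric with spectrum in $[a,b]$, and hypothesis (m-NT) there says that $DP(v)-DP(u)$ is positive definite on $D$ when $v>u$ a.e. So $P=\nabla E$, and $E(\cdot+ty)-E$ is convex for $t>0$ and a.e.\ positive $y\in D$. Such $y$ are dense among nonnegative functions. Dividing by $t$ and letting $t\to0$, we see that $P$ is convex. Propositions 3 and 4 of \cite{CTZ} show that $F$ is proper and not onto, and that kernels are spanned by positive functions. The direction of a segment on which $F$ is constant would lie in the kernels at both ends, against (m-NT). We make no claim about the alternative hypothesis (m-NT2) of \cite{CTZ}.

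\section{General Lipschitz functions}\label{sec:lip}

In this section $f:\RR\to\RR$ has slopes $a,b$ and $F=T-f$. Replacing $f(r)$ by $-f(-r)$ turns $F(u)$ into $-F(-u)$. Since $f$ is not affine, we may and do assume that it is not concave.

\subsection{Light maps}

\begin{lemma}\label{le:persist}
Let $F$ be light and $F(u)=F(u')=y$, with $u\ne u'$. Let $F_n=T-f_n$, where $f_n=(1-1/n)f+f_*/n$ for a nonlinearity $f_*$. Suppose that each $F_n$ is injective or a fold with convex image. Given disjoint open neighborhoods $U,U'$ of $u,u'$, there is $\epsilon>0$ such that $y+\epsilon e$ lies in $F(U)$, and in $F_n(U)\cap F_n(U')$ for all large $n$.
\end{lemma}

\begin{proof}
The maps $h=F\circ\Phi_f=I-R\Phi_f$ and $h_n=I-R\Phi_{f_n}$ preserve the finite dimensional affine space $A=y+\Ran R+\RR e$. Also $\Phi_{f_n}\to\Phi_f$ uniformly on bounded sets. The set $h^{-1}(y)\subset A$ is closed and totally disconnected. So $\Phi_f^{-1}(u)$ and $\Phi_f^{-1}(u')$ have arbitrarily small disjoint open neighborhoods $O,O'$ in $A$ whose boundaries miss it.

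Hence there is an open ball $B\subset A$ around $y$ such that, for large $n$, $h_n^{-1}(B)$ meets $O$ and $O'$ but not their boundaries. We claim that $B\subset h_n(O)\cap h_n(O')$. If $h_n$ is injective, $h_n(O)\cap B$ is open, closed and nonempty in $B$, and likewise for $O'$. If $h_n$ is a fold with convex image $C_n$, then $h_n^{-1}(B)$ is the union of two copies of the connected set $B\cap C_n$. They intersect unless $B\subset\mathring C_n$. Since $h_n^{-1}(B)$ is disconnected, $B\subset\mathring C_n$ and each of $O,O'$ contains one copy.

This proves the claim, and $B\subset h(\overline O)$ follows by compactness. For small $O,O'$ we obtain the lemma.
\end{proof}

\begin{prop}\label{pr:light}
Let $F$ be light.
\begin{enumerate}
\item[(i)] If $F$ is not injective, some inner potential is singular.
\item[(ii)] If $f$ is convex and {\rm(Sgn)} holds, $F$ is a fold.
\end{enumerate}
\end{prop}

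\begin{proof}
(i) Take $f_*(r)=\gamma r$, so that the $f_n$ have inner secant potentials. If none were singular, all $F_n$ would be injective, contrary to the conclusion of Lemma \ref{le:persist}.

(ii) As before, only (SP) needs proof. Take $f_*$ strictly convex with slopes $a,b$. By Theorem \ref{th:1} the $F_n$ are folds with convex images. Let $u_0$ be critical for $F$. By Lemma \ref{le:persist}, on any ball around $u_0$ the fold $F_n$ is not injective for large $n$, so it has a critical point there. Hence there are critical points $u_n\to u_0$ of $F_n$.

By Section \ref{sec:pf1} and \eqref{eq:est}, $u_n$ maximizes $\la\psi_n,F_n(\cdot)\ra$ for a unit vector $\psi_n\ge0$ with $\|R^*\psi_n\|\ge1/C$. A weak limit $\psi\ge0$ is nonzero, and $u_0$ maximizes $\la\psi,F(\cdot)\ra$. In particular $F(u_0)+\epsilon e\notin F(D)$ for $\epsilon>0$. By Lemma \ref{le:persist}, $F(u_0)$ has no other preimage.
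\end{proof}

\subsection{Relaxed nonlinearities}

Now let $\mu$ be nonatomic and $T$ locally compact. Then $D$ is separable for convergence in $\nu$-measure and dense in $H$. So the measure algebra of $\nu$ is separable, and so is $H$.

Set $f_q(r)=f(q+r)-f(q)$. If $u\in D$, the equation $F(u+v)=F(u)$ reads $Tv=f_u(v)$. Let $\GG$ be the pointwise closure of the convex hull of the translates $f_q$, $q\in\RR$. It contains the translates of mollifications of $f$. It also contains a linear function $c_*r$, because
\[ \frac1L\int_0^Lf_q(r)\,dq=\frac{f(L)}L\,r+O(r^2/L). \]
A nonlinearity $g$ is {\it relaxed} if $g(x,\cdot)\in\GG$ for all $x$. We first show that relaxed nonlinearities can be imitated by the maps $f_u$.

\begin{lemma}\label{le:relax}
Let $g^0,\dots,g^l$ be relaxed, and $g_p=\sum p_jg^j$ for $p$ in the standard simplex. There are continuous maps $u_m$ from the simplex to $D$ such that $\Phi_{f_{u_m(p_m)}}(y_m)\rightharpoonup\Phi_{g_p}(y)$ whenever $(y_m,p_m)\to(y,p)$.
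\end{lemma}

\begin{proof}
Let $z_1,z_2,\dots$ be simple functions dense in $H$. We construct $u_m$ so that
\begin{equation}\label{eq:weak}
|\la f_{u_m(p)}(z_i)-g_p(z_i),z_j\ra|<1/m\qquad\hbox{for all $p$ and all }i,j\le m .
\end{equation}
Given $\epsilon>0$, split the union of the supports of $z_1,\dots,z_m$ into finitely many pieces. We require that these functions be constant on each piece, and that at their values each $g^j(x,\cdot)$ be within $\epsilon$ of a fixed finite convex combination of translates. On a piece, $g_p$ is then within $\epsilon$ of a convex combination $\sum c_i(p)f_{q_i}$, with $c_i$ affine in $p$.

As $\mu$ is nonatomic, the piece carries a function $\vartheta$ uniformly distributed in $[0,1]$. Set $u(p)=q_i$ where $c_1+\dots+c_{i-1}\le\vartheta<c_1+\dots+c_i$, and $u(p)=0$ outside the pieces. This map is continuous into $H$, and for small $\epsilon$ it satisfies \eqref{eq:weak} with $1/(2m)$. Since $f_u(z)$ is Lipschitz in $u\in H$, we may take for $u_m$ a close piecewise affine approximation with values in $D$.

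Write $g_m=f_{u_m(p_m)}$. By \eqref{eq:weak} and the uniform Lipschitz bound, $g_m(v)\rightharpoonup g_p(v)$ for all $v\in H$. The functions $v_m=\Phi_{g_m}(y_m)$ are bounded in $D$. Any subsequence has a further one converging weakly and a.e.\ to some $v$. Along it $g_m(v_m)-g_m(v)$ is bounded in $H$ and tends to $0$ a.e., hence weakly. So $(T+R)v-g_p(v)=y$.
\end{proof}

For smooth $g\in\GG$ define $j_t(g)=(\alpha,\beta)$ by $g(\pm t)=\pm\alpha t+\beta t^2$. This extends continuously to $t=0$ by $j_0(g)=(g'(0),g''(0)/2)$.

\begin{lemma}\label{le:jets}
For each compact interval $J\subset(a,b)$ there are $\epsilon_J>0$ and finitely many smooth functions in $\GG$ with the following property. For $\alpha\in J$, $0\le\beta\le\epsilon_J$ and $|t|\le\epsilon_J$, some convex combination $g=g_J[\alpha,\beta,t]$ of them, with Borel coefficients, has $j_t(g)=(\alpha,\beta)$. If $f$ is not convex, all $|\beta|\le\epsilon_J$ are allowed.
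\end{lemma}

\begin{proof}
Let $\tilde f$ be a fine mollification of $f$. Then $\tilde f''>0$ somewhere, and $J$ lies in the interior of $\tilde f'(\RR)$.

If $f$ is convex, $\GG$ contains $ar$ and $br$. Add a translate of $\tilde f$ with positive second derivative at $0$. For small $t$ and $\epsilon_J$, the three values of $j_t$ span a triangle containing $J\times[0,\epsilon_J]$.

If $f$ is not convex, we also have $\tilde f''<0$ somewhere. As $\tilde f'$ is bounded, it comes arbitrarily close to its infimum, and to its supremum, at points where $\tilde f''$ is arbitrarily small. So there are four translates of $\tilde f$ whose values of $j_0$ have $J\times\{0\}$ in the interior of their convex hull. This persists for small $t$.

In both cases choose the coefficient vector of least Euclidean norm.
\end{proof}

\begin{prop}\label{pr:three}
Let $V$ be simple. If $\psi\in N^*(V)$ changes sign, or if $f$ is not convex, some point has at least three preimages under $F$.
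\end{prop}

\begin{proof}
We construct the data of Lemma \ref{le:three}. Lemma \ref{le:jets} only controls small arguments, and $\phi$ may be unbounded. We therefore use the linear function $c_*r$ wherever the solution is too large.

{\it Step 1: a small solution.} For $V'$ near $V$, let $(\phi_{V'},h_{V'})$ be the preimage of $(0,1)$ under the operator of Lemma \ref{le:border}. It is bounded and continuous in $V'$, and
\[ \phi_V=\phi,\qquad h_{V'}=-\int(V'-V)\phi_{V'}\psi\,d\mu . \]
Let $W=d\operatorname{sgn}(\phi\psi)$. For small $\tau$ and measurable $z:M\to[0,1]$, set
\[ V_{z,\tau}=(1-z)(V+\tau W)+zc_* , \]
and write $\phi_{z,\tau},h_{z,\tau}$ accordingly. Then $h_{0,\tau}=-\tau\big(\int d\,|\phi\psi|\,d\mu+o(1)\big)$.

Exhaust $(a,b)$ by the intervals $[a+\rho/i,b-\rho/i]$, and let $J(x)$ be the first one containing $[V-d/2,V+d/2]$ at $x$. Put $\epsilon(x)=\epsilon_{J(x)}$. Let $\kappa:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$.

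For large $n$ choose $0<\eta_n\le1/n$ such that $h_{z,1/n}<0<h_{z,-1/n}$ on the set
\[ Q_n=\Big\{z\in L^1(\nu):\ 0\le z\le1,\ \int z\,d\nu\le\eta_n\Big\}. \]
Bounded subsets of $H$ are bounded in $\nu$-measure. So for some $0<\delta_n\le1/n$ the map
\[ (z,\tau)\mapsto\big(\kappa(\delta_n|\phi_{z,\tau}|/\epsilon),\ \pi_n(\tau+h_{z,\tau})\big) \]
takes $Q_n\times[-1/n,1/n]$ to itself, where $\pi_n$ is the nearest point projection on $[-1/n,1/n]$. The map is continuous, and its image is precompact by local compactness. By Schauder's theorem it has a fixed point $(z_n,\tau_n)$. The signs at $\tau=\pm1/n$ force $h_{z_n,\tau_n}=0$.

Write $V_n$ and $\phi_n$ for the corresponding objects, and $v_n=\delta_n\phi_n$. Then $Tv_n=V_nv_n$ and $\la\phi,v_n\ra=\delta_n$. Passing to a subsequence, $\phi_n\to\phi$ a.e.

{\it Step 2: a relaxed equation solved by $\pm v_n$.} Where $z_n<1$ we have $|v_n|<\epsilon$. So
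\[ g^{(n)}(x,r)=(1-z_n)\,g_{J(x)}[V+\tau_nW,0,v_n](r)+z_nc_*r \]
is a well defined relaxed nonlinearity, and $g^{(n)}(\pm v_n)=\pm V_nv_n=\pm Tv_n$.

For a.e.\ $x$ we have $v_n(x)\to0$, and $z_n(x)=0$ for large $n$. Then $g^{(n)}(x,\cdot)$ lies in the convex hull of a fixed finite set of smooth functions. Its difference quotients between points tending to $0$ therefore tend to $V(x)$. Now any functions within $H$-distance $2^{-n}$ of $\pm v_n$ tend to $0$ a.e. Their secant potentials, with the value $V$ where the functions agree, thus tend to $V$ a.e. Hence, for any given $\eta>0$, condition (c) holds for $g^{(n)}$ and $v_n$ when $n$ is large.

{\it Step 3: the parameters.} By Egorov's theorem there is a set $E$ of finite positive measure on which $\phi_n\to\phi$ uniformly, and $d$ and $|\phi|$ lie between positive constants. If $\psi$ changes sign, we arrange that it does so on $E$, and let $e_\pm$ be positive multiples of the characteristic functions of $E\cap\{\pm\psi>0\}$. Otherwise $f$ is not convex, and we let $e_+=-e_-$ be a multiple of $\chi_E$.

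Fix $n$ large, and set $v=v_n$, $g_0=g^{(n)}$. On $E$ we have $z_n=0$, $|v|$ is bounded away from zero, and $J(x)$ takes finitely many values. For small $t>0$ and each of the four points $\theta=(\pm t,0)$, $(0,\pm t)$, we may then define
\[ g_\theta=g_{J(x)}\big[V_n+\theta_1e_+/v,\ e(\theta_2)/v^2,\ v\big]\ \hbox{ on }E,\qquad g_\theta=g_0\ \hbox{ off }E . \]
Extend $g_\theta$ to $|\theta_1|+|\theta_2|\le t$, affinely on each quadrant. Then (a), (b) and (c) hold. The $g_\theta$ are convex combinations of five relaxed nonlinearities, with weights continuous in $\theta$. So Lemma \ref{le:relax} gives (d), with $g_{m,\theta}=f_u$ for suitable $u\in D$. By Lemma \ref{le:three}, for one such $u$ the equation $F(u+w)=F(u)$ has three solutions $w$.
\end{proof}

\subsection{Proof of Theorem \ref{th:2}}

Sufficiency is Proposition \ref{pr:light}(ii), and the last sentence of the theorem follows from Theorem \ref{th:1}.

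Conversely, a fold is light and not injective. By Propositions \ref{pr:light}(i) and \ref{pr:gen} there is a simple potential, and Proposition \ref{pr:three} shows that $f$ is convex. Suppose that $N^*(V)$ contained a sign-changing function for some inner $V$. Changing sign is an open condition in $H$, so by Proposition \ref{pr:gen} we could take $V$ simple. Proposition \ref{pr:three} would then give three preimages. Hence (Sgn) holds. \qed

\section{Powers of the Laplacian}\label{sec:pow}

Let $T=(-\Delta)^s$, $s>1$, and write $\lambda_j=\omega_j^s$. The resolvent of $T$ is compact. At real points it is symmetric, so if it leaves $L^2(S)$ invariant it commutes with $\chi_S$. Then $\chi_S\phi_1$ is a multiple of $\phi_1$, and $S$ is trivial. Thus $T$ is locally compact and admissible for every interval.

Fix $\beta_1\in(\lambda_1,\lambda_2)$. Let $G=(T-\beta_1)^{-1}$, and for $\beta\in[\lambda_1,\beta_1]$ let $K_\beta=(-\Delta-\omega_1)(T-\beta)^{-1}$, defined to be zero on $\phi_1$.

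\begin{lemma}\label{le:kernel}
These operators have kernels $G(x,y)$ and $K_\beta(x,y)$ with values in $(-\infty,\infty]$, lower semicontinuous in $(\beta,x,y)$, such that
\[ G(x,x)=\sum_{j\ge1}\frac{\phi_j(x)^2}{\lambda_j-\beta_1},\qquad K_\beta(x,x)=\sum_{j\ge2}\frac{\omega_j-\omega_1}{\lambda_j-\beta}\,\phi_j(x)^2 . \]
\end{lemma}

\begin{proof}
For $r,t_0>0$, the integral $\Gamma(r)^{-1}\int_0^{t_0}t^{r-1}e^{-t\omega}dt$ differs from $\omega^{-r}$ by an exponentially small term as $\omega\to\infty$. Expand $(\omega^s-\beta)^{-1}$ in a geometric series with $I$ terms. The two spectral multipliers take the form
\[ \int_0^{t_0}w(t)e^{-t\omega}\,dt+O(\omega^{-Is}), \]
where, respectively,
\[ w(t)=\sum_{i=1}^I\frac{\beta_1^{i-1}t^{is-1}}{\Gamma(is)},\qquad w(t)=\sum_{i=1}^I\frac{\beta^{i-1}t^{is-2}}{\Gamma(is)}\,(is-1-\omega_1t). \]
Since $s>1$ and $\beta\ge0$, both weights are integrable and nonnegative on $(0,t_0)$ when $\omega_1t_0\le s-1$.

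The heat kernel $p_t(x,y)$ is continuous and nonnegative, so $\int_0^{t_0}w(t)p_t(x,y)\,dt$ is lower semicontinuous by Fatou's lemma. For large $I$ the remainder gives a uniformly convergent eigenfunction series, by Weyl's law and the polynomial growth of $\|\phi_j\|_\infty$. Its sum is continuous in $(\beta,x,y)$. Tonelli's theorem gives the values on the diagonal.
\end{proof}

\subsection{Proof of Theorem \ref{th:3}}

(i) We check (Sgn). The constant $\lambda_1$ is inner and singular. Let $Tu=Vu$ with $V$ inner and $u=\sum c_j\phi_j$ of norm one. Then $\beta=\la Tu,u\ra<b\le\Lambda$. If $\beta=\lambda_1$, then $u=\pm\phi_1$. Otherwise \eqref{eq:Lambda} holds at $\beta$, by monotonicity, and
\[ \sum_{j\ge2}(\lambda_j-\beta)c_j^2=(\beta-\lambda_1)c_1^2 . \]
The Cauchy-Schwarz inequality gives $\sum_{j\ge2}|c_j\phi_j(x)|\le|c_1|\phi_1(x)$, so $u$ does not change sign. Now apply Theorem \ref{th:1}.

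\smallskip
(ii) Choose $\Lambda<\beta_1<\min(b,\lambda_2)$. Since \eqref{eq:Lambda} fails at $\beta_1$, we have $G(x_0,x_0)>0$ for some $x_0\in\Omega$. Then $\phi_j(x_0)\ne0$ for some $j\ge2$, so $K_\beta(x_0,x_0)>0$ for all $\beta\in[\lambda_1,\beta_1]$. By Lemma \ref{le:kernel} there are $c>0$ and a ball $B$ around $x_0$ such that $G\ge c$ and $K_\beta\ge c$ on $B\times B$ for all these $\beta$.

For $k\ge0$ let $\beta(k)$ be the smallest eigenvalue of $T+k\chi_B$, with unit eigenfunction $u_k$:
\begin{equation}\label{eq:uk}
(T-\beta(k))u_k=-k\chi_Bu_k .
\end{equation}
The function $\beta(k)$ is continuous and nondecreasing, and $\beta(k)>\beta(0)=\lambda_1$ for $k>0$. We claim that $u_k$ changes sign for some $k$ with $\beta(k)\le\beta_1$. Suppose not, and take these $u_k$ nonnegative.

If $\beta(k)=\beta_1$ for some $k$, then $u_k=-G(k\chi_Bu_k)$. So $\chi_Bu_k\ne0$ and $u_k<0$ on $B$, which is absurd. Hence $\beta(k)<\beta_1$ for all $k$. As $\la Tu_k,u_k\ra\le\beta_1<\lambda_2$, the numbers $\la u_k,\phi_1\ra$ are bounded away from zero. Pairing \eqref{eq:uk} with $\phi_1$ gives
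\[ k\int_Bu_k\phi_1=(\beta(k)-\lambda_1)\la u_k,\phi_1\ra , \]
so $k\int_Bu_k\ge c'>0$ for $k\ge1$. Therefore
\[ (-\Delta-\omega_1)u_k=-K_{\beta(k)}(k\chi_Bu_k)\le-cc'\quad\hbox{on }B . \]
But $k\int_Bu_k^2\le\beta_1$, so the left side tends to $0$ as a distribution on $B$ when $k\to\infty$. This contradiction proves the claim.

For $k$ as in the claim, the potential $\beta(k)-k\chi_B$ is inner whenever $a<a_0=\lambda_1-k$, and it has the sign-changing solution $u_k$. Propositions \ref{pr:gen} and \ref{pr:three} give three preimages.

\smallskip
(iii) Here $\lambda_1=0$ and $\phi_1$ is constant. If $s>n/2$, the embedding $H^s\subset C^0$ shows that $\sum_{j\ge2}\phi_j(x)^2/\lambda_j$ is bounded, so \eqref{eq:Lambda} holds for small $\beta>0$. If $s\le n/2$, Weyl's law gives $\sum_{j\ge2}1/\lambda_j=\infty$. The left side of \eqref{eq:Lambda} then has infinite integral for every $\beta$, so $\Lambda=\lambda_1$. \qed

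\end{document}
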